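# A short proof of the Azevedo–Shumyatsky theorems on words with few values

Claude

*Autonomous unpublished manuscript*

**Abstract.** Azevedo and Shumyatsky proved the following for several families of Engel-type words $w$. If $w$ takes fewer than $2^{\aleph_0}$ values in a profinite group $G$, and $w(G)$ is generated by finitely many of them, then $w(G)$ is finite. We give one short proof of both their theorems. The Hall–Petresco formula reduces the counting argument to the fact that a polynomial of degree $c$ has at most $c$ roots. The nilpotency statements that the original proof imports from other papers are proved here directly from the standard theorems of the Lie method.

## 1. Introduction

We write $[x,y]=x^{-1}x^y$, $[x,{}_0y]=x$, $[x,{}_{n+1}y]=[[x,{}_ny],y]$, and $\gamma_k=[x_1,\dots,x_k]$ (left-normed). For a word $w$ and a profinite group $G$, let $G_w$ be the set of values of $w$, and let $w(G)$ be the closed subgroup they generate. Generation of profinite groups is meant topologically. A set is *small* if its cardinality is less than $2^{\aleph_0}$.

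A word $\alpha$ is *weakly rational* if, in every finite group $E$, the set $E_\alpha$ is closed under $e$th powers for all $e$ coprime to $|E|$. A word is *commutator-closed* if, in every group, the commutator of two of its values is again a value.

**Theorem** (Azevedo–Shumyatsky [2]). *Let $w$ be one of the following words, where the two entries involve disjoint sets of variables.*

* **(L)** *$w=[y,{}_n\alpha]$, where $\alpha=\gamma_k^{\,q}$ and $k,n,q\ge1$.*
* **(R)** *$w=[\alpha,{}_nu]$ with $n\geq 0$. Here $u$ is $y^q$ or $[y_1,y_2]^q$ with $q\ge0$, or any commutator-closed word. The word $\alpha$ is weakly rational, and in every group each $\alpha$-value is the inverse of a $u$-value.*

*If $G$ is a profinite group such that $G_w$ is small and $w(G)$ is generated by finitely many $w$-values, then $w(G)$ is finite.*

Case (R) is [2, Theorem 1.2]. It includes $[\gamma_k^{\,q},{}_ny]$, because $\gamma_k^{\,q}$ is weakly rational (see Section 2). Together with (L), this gives [2, Theorem 1.1].

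### Previous results

Detomi, Klopsch and Shumyatsky [4] conjectured that $w(G)$ is finite whenever $G_w$ is small. They proved this for multilinear commutator words and for nilpotent $G$. Under the finite generation hypothesis above, they also proved it for weakly rational words and for words implying virtual nilpotency. For the words of the Theorem, the case of finite $G_w$ was treated by Detomi, Morigi and Shumyatsky [5, 6].

Later work covers Engel words in finitely generated $G$ [12], all words in linear $G$ [11], and $[v^q,{}_ny]$ for multilinear commutators $v$ when $G_w$ is finite [1]. These results do not contain the Theorem. To my knowledge, [2] is its only previous proof.

### What is new

The statement is not new. We also keep the strategy of [2, 5]: place a $w$-value in a nilpotent subgroup generated by $\alpha$-values, then replace these by coprime powers. The contribution is a simpler proof of each of the three parts.

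1. **Counting.** The main technical result [2, Lemma 2.12] uses induction on the degree of profinite words, auxiliary words indexed by $\widehat{\mathbb Z}$, and a local constancy theorem from [4]. Our Lemma 1 needs none of these. Its idea is to abelianize the subgroup generated by the Hall–Petresco coefficients.
2. **Nilpotency.** In [2] this is imported from three propositions of [5, 6]. One of them rests in turn on the variety theorem of Shumyatsky, Tortora and Tota [15] (see also [3]). Lemmas 2 and 3 prove what is needed for all the words together.
3. **Lifting nilpotency from $G/w(G)$.** In [2] this takes five statements (2.7–2.9, 3.1 and 4.3), which use Baire category and the theory of soluble Engel groups. Here it is a one-paragraph reduction to a central extension.

No result of [2], or of any other paper on conciseness, is assumed. Like the original proof, ours depends on Zelmanov's theorem on Lie algebras. It is used once, in Lemma 2.

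## 2. Standard tools and two observations

An element $a$ is *$n$-Engel* if $[g,{}_na]=1$ for all $g$. We use the following general results.

**(T1) The Hall–Petresco formula** [10, §6]. If $x_1,\dots,x_s$ generate a nilpotent group of class at most $c$, where $c\geq 1$, then this group contains elements $\tau_1,\dots,\tau_c$ such that
$$x_1^m\cdots x_s^m=\tau_1^{\binom m1}\tau_2^{\binom m2}\cdots\tau_c^{\binom mc}\qquad\text{for all } m\ge1 .$$

**(T2) The theorems of Baer and Gruenberg** [8]. A linear group over a field, in particular a finite group, is nilpotent if it is generated by finitely many $n$-Engel elements.

**(T3) The Lie method.** Let $P$ be a finitely generated pro-$p$ group with Zassenhaus filtration $(D_j)$. Then $\bigoplus_j D_j/D_{j+1}$ is a restricted Lie algebra over $\mathbb F_p$. On homogeneous elements, its bracket and $p$-map are induced by commutators and $p$th powers [7, Chapters 11–12]. Let $L(P)$ be the Lie subalgebra generated by $D_1/D_2$.

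* (a) If $P$ satisfies a nontrivial law, then $L(P)$ satisfies a polynomial identity (Wilson–Zelmanov [17, Theorem 1]).
* (b) A Lie algebra with a polynomial identity is nilpotent if it has a finite generating set in which all commutators are ad-nilpotent (Zelmanov [18]).
* (c) If $L(P)$ is nilpotent, then $P$ is $p$-adic analytic, that is, of finite rank (Lazard [13]; see also [12, §3]). A pro-$p$ group of finite rank is linear over $\mathbb Q_p$ [7, Theorem 7.19].

Here and below, the *commutators in* a set are the iterated commutators of its elements, including the elements themselves.

**(T4)** If the centre of a group has finite index, then its derived subgroup is finite (Schur). A finitely generated torsion-free nilpotent group is residually a finite $2$-group (Gruenberg). See [14, 10.1.4 and 5.2.21].

We also note that *a small closed subgroup or a small conjugacy class of a profinite group is finite*. Indeed, such a set is a homogeneous compact Hausdorff space. If it is infinite, it has no isolated points, and so it has at least $2^{\aleph_0}$ points.

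From now on, $w$ and $\alpha$ are as in the Theorem. If $\alpha$ is the trivial word there is nothing to prove, so assume it is not. Then $u$ is nontrivial too, so $q\ge1$ wherever $q$ occurs. The two entries of $w$ freely generate a free group of rank two, so $w$ is nontrivial.

Let $G$ be any profinite group and put $X=G_\alpha$. This set is closed and invariant under conjugation. The first observation is
$$a^\lambda\in X\qquad\text{for all } a\in X,\ \lambda\in\widehat{\mathbb Z}^\times. \tag{1}$$
By weak rationality this holds in every finite continuous quotient of $G$. It therefore holds in $G$, since $X$ is closed.

The weak rationality of $\gamma_k^{\,q}$ is due to Guralnick and Shumyatsky [9]; we recall the argument. In a finite group $E$, an element $g$ has the form $[x',y]$ with $x'$ conjugate to $x$ exactly when $g\in(x^E)^{-1}x^E$. By the class multiplication formula, this means
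$$\sum_{\chi\in\operatorname{Irr}(E)}\frac{\chi(x^{-1})\chi(x)\chi(g^{-1})}{\chi(1)}\ne0 .$$
For $e$ coprime to $|E|$, a Galois automorphism turns this condition on $(x,g)$ into the same condition on $(x^e,g^e)$. By induction on $k$, the word $\gamma_k$ is weakly rational. Hence so is $\gamma_k^{\,q}$.

Taking $\lambda=-1$ in (1) gives $X=X^{-1}$. In particular, $X\subseteq G_u$ in case (R). The second observation is that, if $n\ge1$, then
$$[g,{}_{n+1}a]\in G_w\qquad\text{for all } g\in G,\ a\in X. \tag{2}$$
In case (L) this element is $[[g,a],{}_na]$. In case (R), use Heineken's identity $[g,{}_{n+1}a]=[(a^{-1})^{ga},{}_na]$, which follows from $[g,a]=(a^{-1})^ga$ and $[xa,a]=[x^a,a]$.

## 3. Products of powers

**Lemma 1.** *Let $x_1,\dots,x_s$ generate a nilpotent subgroup of a profinite group. If the set $\{x_1^\lambda\cdots x_s^\lambda:\lambda\in\widehat{\mathbb Z}^\times\}$ is small, then $x_1\cdots x_s$ has finite order.*

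*Proof.* Take $\tau_1,\dots,\tau_c$ as in (T1), so that $\tau_1=x_1\cdots x_s$. Binomial coefficients define continuous maps $\mathbb Z_p\to\mathbb Z_p$, so the formula in (T1) holds for every exponent in $\widehat{\mathbb Z}=\prod_p\mathbb Z_p$.

Let $T$ be the closed subgroup generated by the $\tau_j$. We show that $T$ is finite. As $T$ is finitely generated and nilpotent, it suffices to show that its abelianization $A=\prod_pA_p$ is finite. Write $A$ additively. The image of $x_1^\lambda\cdots x_s^\lambda$ in $A$ is
$$F(\lambda)=\sum_{j=1}^c\binom\lambda j\bar\tau_j .$$
Its $p$-component $F_p$ depends only on the $p$-component of $\lambda$. Hence the set
$$F(\widehat{\mathbb Z}^\times)=\prod_pF_p(\mathbb Z_p^\times)$$
is small.

Suppose that some $A_p$ is infinite. Being a finitely generated $\mathbb Z_p$-module, it has an epimorphism $\varphi$ onto $\mathbb Z_p$. The $\bar\tau_j$ generate $A$, so their images in $\mathbb Z_p$ are not all zero. Thus $\varphi\circ F_p$ is a nonconstant polynomial over $\mathbb Q_p$. Its fibres are finite, so it takes $2^{\aleph_0}$ values on $\mathbb Z_p^\times$, a contradiction.

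Now suppose that $A_p\ne0$ and $p>c+1$. An epimorphism $A_p\to\mathbb F_p$ turns $F_p$ into a polynomial over $\mathbb F_p$ of degree between $1$ and $c$. This cannot be constant on the $p-1>c$ points of $\mathbb F_p^\times$, so $|F_p(\mathbb Z_p^\times)|\ge2$. A small product has only finitely many such factors.

So all the $A_p$ are finite and almost all are zero. Hence $A$ is finite. ∎

## 4. Nilpotency when $w$ is a law

The next lemma is a standard type of application of (T3); compare [6, 17].

**Lemma 2.** *Let $P$ be a pro-$p$ group that satisfies a nontrivial law and is generated by $b_1,\dots,b_d$. Suppose that for each commutator $g$ in the $b_i$ there are $m,N\ge1$ with $[b_i,{}_Ng^m]=1$ for all $i$. Then $P$ has finite rank.*

*Proof.* Let $\ell$ be a Lie commutator of weight $j$ in the generators $b_iD_2$ of $L(P)$. Then $\ell=gD_{j+1}$, where $g$ is the corresponding group commutator. Choose $m,N$ for $g$, and write $m=p^rm'$ with $p\nmid m'$.

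The class of $g^m$ in degree $jp^r$ has adjoint map $m'(\operatorname{ad}\ell)^{p^r}$. Reading the relations $[b_i,{}_Ng^m]=1$ in degree $1+Njp^r$, we see that $(\operatorname{ad}\ell)^{Np^r}$ kills every $b_iD_2$.

Choose $s$ with $p^s\ge Np^r$. In characteristic $p$, the map $(\operatorname{ad}\ell)^{p^s}$ is a derivation. It kills the generators, so it is zero on $L(P)$. Now apply (T3)(a), (b) and (c). ∎

**Lemma 3.** *Let $n\ge1$, and let $G$ be a profinite group with $w(G)=1$. Then the abstract subgroup $K$ generated by finitely many $\alpha$-values $a_1,\dots,a_d$ is nilpotent.*

*Proof.* By (2), the $a_i$ are $(n+1)$-Engel. By (T2), all finite quotients of $K$ are nilpotent. As $K$ is residually finite, it embeds in the product of its pro-$p$ completions $K_p$.

Fix $p$ and put $P=K_p$. By continuity, $w$ is a law in $P$, and the images of the $a_i$, still written $a_i$, are $(n+1)$-Engel in $P$. We claim that $P$ has finite rank.

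*Case (R).* The $a_i$ are $u$-values of $G$. So, for each of the permitted words $u$, every commutator $g\in K$ in the $a_i$ has a power $g^m\in G_u$, with $m=1$ or $m=q$. Then $[a_i,{}_ng^m]=1$ in $K$, and hence in $P$. Lemma 2 applies.

*Case (L).* Let $H=\gamma_k(P)$, and let $V=H/\Phi(H)$ be its Frattini quotient. Choose $r$ with $p^r\ge n+1$. As operators on $V$,
$$a_i^{p^r}-1=(a_i-1)^{p^r}=0 .$$
Also, $H$ acts trivially on $V$. Thus $P/C_P(V)$ is nilpotent and generated by finitely many elements of finite order, so it is finite.

The group $H$ is generated by the conjugates of the finitely many elements $[a_{i_1},\dots,a_{i_k}]$. It follows that finitely many of these conjugates generate $V$, and hence $H$. Every commutator $g$ in these generators is a $\gamma_k$-value of $P$. So $g^q$ is $(n+1)$-Engel, by (2) applied to $P$. By Lemma 2, $H$ has finite rank. So does the finitely generated nilpotent group $P/H$, and therefore so does $P$.

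In both cases $P$ is linear, by (T3)(c). By (T2), the dense image of $K$ in $P$ is nilpotent. Thus every $K_p$ is nilpotent.

It remains to bound the class of $K_p$ independently of $p$, for which we use a familiar argument (compare [16]). Let $c$ be the class of $K_2$. By (T4), the quotient of $K/\gamma_{c+2}(K)$ by its finite torsion subgroup is residually a finite $2$-group, so it has class at most $c$. Hence $B=\gamma_{c+1}(K)/\gamma_{c+2}(K)$ is finite.

If $p\nmid|B|$, then every finite $p$-quotient $Q$ of $K$ satisfies $\gamma_{c+1}(Q)=\gamma_{c+2}(Q)$, and so has class at most $c$. Only finitely many primes remain. So the $K_p$ have bounded class, and $K$ is nilpotent. ∎

## 5. Proof of the Theorem

Put $M=w(G)$ and $X=G_\alpha$. We may factor out a finite normal subgroup of $G$ at any time. This preserves the hypotheses and does not affect whether $M$ is finite.

**Step 1: we may assume that $M$ is abelian.** The conjugacy class of a $w$-value is small, hence finite. Since $M$ is generated by finitely many $w$-values, the index $e=|G:C_G(M)|$ is finite. By Schur's theorem $M'$ is finite, and we factor it out.

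It now suffices to show that every $w$-value has finite order. If $n=0$, then $G_w=X$, and this follows from (1) and Lemma 1 with $s=1$. So let $n\ge1$.

**Step 2: we may assume that $X$ centralizes $M$.** Regard $M$ as a right $G$-module, and let $a\in X$. By (2), the closed subgroup $M(a-1)^{n+1}$ lies in $G_w$, so it is finite. Also $M(a^e-1)=0$. The greatest common divisor of $(\xi-1)^{n+1}$ and $\xi^e-1$ in $\mathbb Q[\xi]$ is $\xi-1$. So some positive integer multiple of $\xi-1$ is a $\mathbb Z[\xi]$-combination of these two polynomials, and $M(a-1)$ has finite exponent. (Compare the use of Casolo's lemma in [5].) Being a quotient of the finitely generated abelian profinite group $M$, the group $M(a-1)$ is finite. It depends only on the coset $aC_G(M)$. Hence $\sum_{a\in X}M(a-1)$ is a finite normal subgroup of $G$, and we factor it out.

**Step 3: every $w$-value has finite order.** A $w$-value has the form $W(a,t)$ with $a\in X$. In case (L), $W(a,t)=[t,{}_na]$ and $t\in G$. In case (R), $W(a,t)=[a,{}_nt]$ and $t\in G_u$.

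The letter $t$ has exponent sum zero in $W$. So in the free group on two letters there is an identity
$$W(a,t)=\prod_{j=1}^s\bigl(a^{\varepsilon_j}\bigr)^{t^{m_j}},\qquad \varepsilon_j=\pm1,\quad m_j\in\mathbb Z .$$
Put $x_j=(a^{\varepsilon_j})^{t^{m_j}}\in X$, and let $K$ be the abstract group generated by the $x_j$. By Lemma 3 applied to $G/M$, the group $K/(K\cap M)$ is nilpotent. By Step 2, $K\cap M$ is central in $K$. So $K$ is nilpotent.

By (1), for every $\lambda\in\widehat{\mathbb Z}^\times$ we have
$$x_1^\lambda\cdots x_s^\lambda=W(a^\lambda,t)\in G_w .$$
Lemma 1 now shows that $W(a,t)=x_1\cdots x_s$ has finite order.

Thus $M$ is abelian and generated by finitely many elements of finite order, so it is finite. ∎
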